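\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Decomposing Coverings by Disks and Other Colorable Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $O(k+\log k\log n)$-fold covering by $n$ disks of arbitrary radii, or by $n$ pseudo-disks, can be split into $k$ covers in randomized polynomial time. The number of covers is therefore linear in the multiplicity once the multiplicity reaches order $\log n\log\log n$. It is known that at multiplicity $\frac12\log n$ there may be only one. The theorem holds for every hereditary family of hypergraphs whose large edges can be properly colored with a bounded number of colors. In particular, every hereditary family that splits into two covers splits into linearly many, up to the same additive term. For the sensor cover problem with pseudo-disks and equal durations, this gives a constant factor approximation whenever the load is large. Without a condition on the load, we show that no constant factor is possible unless P${}={}$NP.
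\end{abstract}

\section{Introduction}
\label{sec:intro}

A finite family of sets is an \emph{$m$-fold covering} of a point set if each point lies in at least $m$ members of the family. A $1$-fold covering is a \emph{cover}. In 1980, Pach asked whether every sufficiently thick covering by translates of a planar convex body splits into two covers. He proved this for centrally symmetric polygons \cite{pach86}, and P\'alv\"olgyi and T\'oth \cite{pt10} proved it for all convex polygons.

The sharper question is how many covers can be extracted. Aloupis et al.\ \cite{acclor10} showed that an $O(k)$-fold covering by translates of a centrally symmetric convex polygon splits into $k$ covers. Gibson and Varadarajan \cite{gv09} obtained this optimal bound for every convex polygon, and pointed to the disk as the harder case.

Pach and P\'alv\"olgyi \cite{pp16} then showed that the answer for disks is negative. For every $m$, they constructed an $m$-fold covering of a finite point set by fewer than $4^m$ unit disks that does not split into two covers. Thus a covering by $n$ disks may need multiplicity $\Omega(k+\log n)$ before it splits into $k$ covers. A random coloring shows that multiplicity $O(k\log n)$ suffices. What remains of the question for disks is whether the logarithm has to multiply $k$. Congruent disks can be divided at random among a bounded number of subfamilies that behave like halfplanes, and those decompose linearly \cite{kp19}. When the radii vary, we know of no such reduction and of no earlier bound better than $O(k\log n)$.

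The question also has an abstract form. A coloring of the vertices of a hypergraph is \emph{polychromatic} if every edge contains every color. For a family of hypergraphs that is closed under deleting vertices and edges, let $m_k$ be the least $m$ such that each member whose edges all have size at least $m$ has a polychromatic $k$-coloring. The survey of Dam\'asdi et al.\ \cite{survey} records the conjecture that $m_2<\infty$ implies $m_k<\infty$, and raises the possibility that $m_k$ is then linear in $k$. Berge \cite{berge72} proved this when $m_2=2$. Recently, P\'alv\"olgyi \cite{pal26} proved a necessary condition for linearity: if $m_2<\infty$, then the weighted hitting set problem has bounded integrality gap.

\subsection{Sensor Cover}

In the \emph{sensor cover problem} of Buchsbaum et al.\ \cite{bej07}, we are given a finite set of points and $n$ sensors, each with a range and a duration. A sensor can be switched on once, and then runs for its duration. We wish to keep every point covered for as long as possible. The \emph{load} $L$ is the minimum, over the points, of the total duration of the sensors covering that point. No schedule lasts longer than $L$. With unit durations, the problem asks for the largest number of disjoint covers.

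For arbitrary ranges the best possible approximation ratio is logarithmic \cite{fhks02,bej07}. Gibson and Varadarajan \cite{gv09} obtained a constant ratio for translates of a convex polygon. Pandit, Pemmaraju and Varadarajan \cite{ppv09} did so for unit disks of unit duration when the points to be covered are the centers. For general disks, the quasi-uniform sampling of Varadarajan \cite{var10} and Chan et al.\ \cite{cgks12} gives a \emph{fractional} packing of covers of value $\Omega(L)$. The covers in such a packing share sensors, so they do not form a schedule.

\subsection{Our Contributions}

\paragraph{Decomposing Multiple Coverings.}
Let $r,h\ge2$. Call a hypergraph $H=(V,E)$ \emph{$(r,h)$-colorable} if every $S\subseteq V$ has a coloring with $r$ colors in which no set $e\cap S$, with $e\in E$ and $|e\cap S|\ge h$, is monochromatic. Our main result is the following.

\begin{theorem}
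\label{thm:main}
For all $r,h\ge2$ there is a constant $\alpha$ such that the following holds for all $k,n\ge2$. If $H$ is an $(r,h)$-colorable hypergraph on $n$ vertices, and every edge has at least
\[
\alpha\,(k+\log k\,\log n)
\]
vertices, then $H$ has a polychromatic $k$-coloring. A randomized polynomial time algorithm finds one with probability at least $1/2$.
\end{theorem}

The algorithm is given only $H$. The $r$-colorings are used in the analysis and are never computed.

A family of Jordan regions is a family of \emph{pseudo-disks} if any two of their boundaries cross at most twice. Any finite family of pseudo-disks can be colored with four colors so that each point lying in two or more of them lies in two of different colors \cite{kes20}. The same is true of homothets of a planar convex body \cite{ck13}; see \cite{smo07} for disks. All these coverings therefore give $(4,2)$-colorable hypergraphs.

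\begin{corollary}
\label{cor:disks}
There are absolute constants $c,C>0$ such that every $M$-fold covering by at most $n\ge4$ disks, pseudo-disks, or homothets of a planar convex body splits into at least $cM$ covers, provided that $M\ge C\log n\log\log n$.
\end{corollary}

The number of covers is optimal up to the constant $c$. By the construction in \cite{pp16}, the condition on $M$ is optimal up to the factor $\log\log n$.

Every member of a hereditary family with $m_2\le h$ is $(2,h)$-colorable. So Theorem~\ref{thm:main} also proves the linear bound asked about in \cite{survey} for all members with at most $2^{k/\log k}$ vertices.

The algorithm removes one random cover at a time. For this to work, it is not enough that a cover uses each vertex with small probability. A cover must also be extremely unlikely to use many vertices of one edge. We obtain such covers from a structural lemma: in an $(r,h)$-colorable hypergraph, almost every vertex of an edge can predict a substantial part of that edge. The lemma plays the role of the shallow packing lemma \cite{deg16}, but it assumes no bound on the number of small edges. Its proof adapts the telescoping argument over dyadic weight classes with which P\'alv\"olgyi \cite{pal26} bounds the integrality gap. Repairing a sample where it fails is an idea from the exponential decay lemma \cite{cf90} and from quasi-uniform sampling \cite{var10,cgks12}.

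\paragraph{Planar Sensor Cover.}
For pseudo-disks whose durations are within a constant factor of each other, we compute a schedule of duration $\Omega(L)$ whenever $L$ exceeds the longest duration by a factor of order $\log n\log\log n$. Some condition of this kind is unavoidable, even when we compare with the optimum instead of the load. For every fixed $k$, we show that it is NP-hard to tell whether a family of pseudo-disks contains $k$ disjoint covers or does not even contain two.

\paragraph{What Remains Open.}
We do not know whether the factor $\log k$ in Theorem~\ref{thm:main} is needed. We do not remove the dependence on $n$ when $r=2$, so the conjecture in \cite{survey} is not settled here. Our hardness result uses non-convex pseudo-disks and says nothing about round disks.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelims} states the structural lemma and uses it to analyze one round of sampling. Section~\ref{sec:decompose} proves Theorem~\ref{thm:main}, and Section~\ref{sec:sensor} treats sensor cover. The structural lemma is proved in the appendix.

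\section{Decomposing Coverings: Preliminaries}
\label{sec:prelims}

\paragraph{Coverings to Hypergraphs.}
Take the covering sets as vertices. For each point, form the edge consisting of the sets that contain it. A cover is then a \emph{hitting set}, that is, a set of vertices meeting every edge. A partition into $k$ covers is a polychromatic $k$-coloring.

Until the end of Section~\ref{sec:decompose}, and in the appendix, all hypergraphs are $(r,h)$-colorable and all constants depend only on $r$ and $h$. We write $\log$ for the logarithm to base $2$. The \emph{trace} of an edge $e$ on a set $U$ is $e\cap U$. Deleting edges and passing to traces both preserve $(r,h)$-colorability.

Put $d=r(h-1)$. Every $r$-coloring of $d+1$ vertices has a monochromatic $h$-subset, so no set of $d+1$ vertices is shattered. The Sauer--Shelah lemma gives the following.

\begin{observation}
\label{obs:vc}
The edges have at most $\sum_{i\le d}\binom{|U|}{i}$ distinct traces on any set $U$. In particular, $|E|\le(n+1)^d$.
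\end{observation}

\paragraph{Random Samples.}
A \emph{$q$-sample} of a set contains each of its elements independently with probability $q$. We need the following form of the $\eps$-net theorem of Haussler and Welzl \cite{hw87}, and we include the usual proof.

\begin{lemma}
\label{lem:net}
Let $f\subseteq V$, let $S$ be a $q$-sample of $V$, and suppose $qb\ge8$. The probability that $S$ misses some edge $e$ with $|e\cap f|\ge b$ is at most $2(1+2q|f|)^d\,2^{-qb/2}$.
\end{lemma}

\begin{proof}
Let $S'$ be an independent $q$-sample and put $U=(S\cup S')\cap f$. If $S$ misses such an edge $e$, then Chebyshev's inequality gives $|e\cap f\cap S'|\ge qb/2$ with probability at least $1/2$. In that case some trace on $U$ has at least $qb/2$ vertices and is disjoint from $S$.

Given $U$, its vertices lie in $S$ independently with probability $1/(2-q)\ge1/2$. So a fixed trace of that size is disjoint from $S$ with probability at most $2^{-qb/2}$. By Observation~\ref{obs:vc}, the expected number of traces on $U$ is at most $\sum_{i\le d}(2q|f|)^i/i!\le(1+2q|f|)^d$.
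\end{proof}

\paragraph{Predicting an Edge.}
A vertex may lie in arbitrarily many edges. The structural lemma says that it can nevertheless make a single random guess that is good for almost all purposes. Its proof is in the appendix.

\begin{lemma}
\label{lem:overlap}
There are constants $K\ge1$ and $\gamma,\delta\in(0,1)$ with the following property. Let $a\ge2K$ be an integer, and suppose that $E$ is nonempty and every edge has between $a$ and $2s$ vertices. Put $\eta=\gamma\exp(-4Ks/a)$. Then each vertex $v$ can be given a probability distribution $\nu_v$ on $E$ so that, in every edge $e$, all but at most $a-1$ vertices $v$ satisfy
\[
\nu_v\{f:|e\cap f|\ge\delta a\}\ \ge\ \eta .
\]
These distributions can be computed in polynomial time.
\end{lemma}

\subsection{One Round of Sampling}

Some edges escape a random sample. The next lemma confines almost all the vertices of every escaping edge to one set, which a given vertex is very unlikely to enter.

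\begin{lemma}
\label{lem:round}
There are constants $C_0\ge1$ and $\beta\in(0,1)$ with the following property. Suppose that every edge has at least $s_0$ vertices, that $\eps,q\in(0,1]$, and that $t=qs_0\ge C_0/\eps^2$. From a $q$-sample $S$ of $V$ we can compute a set $W\subseteq V$ such that
\begin{enumerate}
\item[(a)] every edge $e$ disjoint from $S$ has $|e\cap W|\ge(1-\eps)|e|$, and
\item[(b)] $\Pr[v\in W]\le\exp(-\beta\eps t)$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=s_0,2s_0,4s_0,\ldots$, let $E_s$ be the set of edges with $s\le|e|<2s$. Apply Lemma~\ref{lem:overlap} to each nonempty $E_s$ with $a=\lceil\eps s\rceil$. This is allowed if $C_0\ge2K$, since $\eps s\ge\eps t\ge C_0$. The resulting distributions do not depend on $S$, and $\eta\ge\gamma\exp(-4K/\eps)$.

Call $f\in E_s$ \emph{unlucky} if $S$ misses some $e\in E_s$ with $|e\cap f|\ge\delta a$. Put $v$ in $W$ if, for some $s$, the distribution $\nu_v$ on $E_s$ gives the unlucky edges total weight at least $\eta$.

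If $S$ misses $e\in E_s$, then every $f\in E_s$ with $|e\cap f|\ge\delta a$ is unlucky. So at most $a-1<\eps|e|$ vertices of $e$ are outside $W$. This proves (a).

For (b), fix $s$ and put $x=qs\ge C_0/\eps^2$. Then $q\delta a\ge\delta\eps x\ge8$ if $C_0$ is large. By Lemma~\ref{lem:net} and Markov's inequality, $v$ enters $W$ on account of $E_s$ with probability at most
\[
\frac2\gamma\,\exp(4K/\eps)\,(1+4x)^d\,2^{-\delta\eps x/2}.
\]
We have $1\le1/\eps\le\eps x/C_0$ and $\ln(1+4x)\le2\sqrt x\le2\eps x/\sqrt{C_0}$. Since $(\ln2)/2>1/4$, the displayed quantity is at most $\exp(-\delta\eps x/4)$ if $C_0$ is large. Summing over $x=t,2t,4t,\ldots$ gives at most $2\exp(-\delta\eps t/4)\le\exp(-\delta\eps t/5)$, again for large $C_0$. Take $\beta=\delta/5$.
\end{proof}

\section{Decomposing Covers: Algorithm}
\label{sec:decompose}

Algorithm~\ref{alg:cover} computes one hitting set of a hypergraph whose edges have at least $m$ vertices. It starts with a sparse sample. It then doubles the sampling rate repeatedly, each time sampling only from the set supplied by Lemma~\ref{lem:round}. For an integer $J\ge1$ and $0\le j\le J$, define
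\[
q_j=2^{j-J},\qquad t_j=\frac{q_jm}{2}=2^jt_0,\qquad \eps_j=\frac1{4J}+\frac{2^{-j/3}}{20}.
\]

\begin{algorithm}[ht]
\caption{}
\label{alg:cover}
\begin{algorithmic}[1]
\STATE $W_0\leftarrow V$ and $E_0\leftarrow E$
\FOR{$j=0,1,\ldots,J$}
  \STATE Draw a fresh $q_j$-sample $R_j$ of $V$, and let $S_j\leftarrow R_j\cap W_j$.
  \STATE $E_{j+1}\leftarrow\{e\in E_j: e\cap S_j=\emptyset\}$
  \IF{$j<J$}
    \STATE Obtain $W_{j+1}\subseteq W_j$ from Lemma~\ref{lem:round}, applied to the traces of $E_j$ on $W_j$ and the sample $S_j$, with $s_0=m/2$, $q=q_j$ and $\eps=\eps_j$.
  \ENDIF
\ENDFOR
\STATE Return $T=S_0\cup\cdots\cup S_J$.
\end{algorithmic}
\end{algorithm}

The next lemma is the key to the decomposition. It bounds an exponential moment of the number of vertices that $T$ takes from any small set.

\begin{lemma}
\label{lem:moment}
There is a constant $C_1$ such that, if $t_0\ge C_1$, then Algorithm~\ref{alg:cover} always returns a hitting set. Moreover, with $\lambda=\beta/(512J)$, every $X\subseteq V$ with $|X|\le2m$ satisfies
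\[
\E\exp(\lambda|T\cap X|)\le\exp(9\lambda t_0).
\]
\end{lemma}

\begin{proof}
Take $C_1\ge400C_0$, so that $\eps_j^2t_j\ge t_0/400\ge C_0$ for all $j$. Since $\sum_{j\ge0}2^{-j/3}<5$, we have $\sum_{j<J}\eps_j\le1/2$. By induction and Lemma~\ref{lem:round}(a), every $e\in E_j$ satisfies
\[
|e\cap W_j|\ge m\prod_{i<j}(1-\eps_i)\ge m/2.
\]
So each call to Lemma~\ref{lem:round} is legitimate. Since $q_J=1$, we have $S_J=W_J$, and this set meets every edge of $E_J$. Hence $T$ is a hitting set.

Put $Z_j=\sum_{i\le j}|R_i\cap X|$. This is a sum of independent indicator variables, and $q_i|X|\le4t_i$. For $0<\tau\le1$, the inequality $\exp(\tau)-1\le2\tau$ therefore gives
\begin{equation}
\label{eq:Z}
\E\exp(\tau Z_0)\le\exp(8\tau t_0),\qquad \E\exp(\tau Z_j)\le\exp(16\tau t_j).
\end{equation}

For $j\ge1$, let $I_j$ be the indicator of the event $S_j\cap X\ne\emptyset$, and put $\lambda_j=\beta\eps_{j-1}/128$. Note that $\lambda\le\lambda_j\le1/2$. The sample $R_j$ is independent of $W_j$, so Lemma~\ref{lem:round}(b) gives
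\[
\E I_j\le q_j|X|\exp(-\beta\eps_{j-1}t_{j-1})\le4t_j\exp(-64\lambda_jt_j).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:Z} with $\tau=2\lambda_j$,
\begin{equation}
\label{eq:level}
\E\bigl[I_j\exp(\lambda_jZ_j)\bigr]\le2\sqrt{t_j}\,\exp(-16\lambda_jt_j).
\end{equation}

If $j$ is the last index with $I_j=1$, then $|T\cap X|\le Z_j$. If there is no such index, then $|T\cap X|\le Z_0$. Hence
\[
\exp(\lambda|T\cap X|)\le\exp(\lambda Z_0)+\sum_{j\ge1}I_j\bigl(\exp(\lambda Z_j)-1\bigr)
\le\exp(\lambda Z_0)+\sum_{j\ge1}\frac{\lambda}{\lambda_j}\,I_j\exp(\lambda_jZ_j),
\]
where the second step uses convexity and $\lambda\le\lambda_j$. Since $t_j\ge2^j$, we have $\lambda_j\ge\beta t_j^{-1/3}/2560$. Taking expectations and using \eqref{eq:Z} and \eqref{eq:level},
\[
\E\exp(\lambda|T\cap X|)\le\exp(8\lambda t_0)+\lambda\sum_{j\ge1}\frac{5120}{\beta}\,t_j^{5/6}\exp\bigl(-\beta t_j^{2/3}/160\bigr).
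\]
Because $t_j=2^jt_0$, the last sum is at most $1$ if $C_1$ is large. The right side is then at most $\exp(8\lambda t_0)+\lambda t_0\le\exp(9\lambda t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $E$ is nonempty. Let $J=\lceil\log(9k)\rceil$ and $\lambda=\beta/(512J)$. Let $m$ be the least integer with
\[
m\ge36C_1k\qquad\text{and}\qquad m\ge\frac2\lambda\ln(2|E|).
\]
By Observation~\ref{obs:vc}, $m=O(k+\log k\log n)$. Choose $\alpha$ so that every edge has at least $2m$ vertices. For each edge $e$, fix a subset $X_e\subseteq e$ of size $2m$. Since $9k\le2^J<18k$, the number $t_0=m/2^{J+1}$ satisfies $t_0\ge C_1$ and $9kt_0\le m/2$.

We construct disjoint sets $T_1,\ldots,T_k$ in turn. Let $U_i=V\setminus(T_1\cup\cdots\cup T_{i-1})$. To obtain $T_i$, run Algorithm~\ref{alg:cover} with vertex set $U_i$ on the traces of those edges that have at least $m$ vertices in $U_i$.

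Fix an edge $e$. Whatever happened in the earlier steps, Lemma~\ref{lem:moment} applies to $X_e\cap U_i$. Conditioning on the steps one at a time gives
\[
\E\exp\Bigl(\lambda\sum_{i=1}^k|T_i\cap X_e|\Bigr)\le\exp(9k\lambda t_0)\le\exp(\lambda m/2).
\]
By Markov's inequality, the sets $T_i$ together take $m$ or more vertices of $X_e$ with probability at most $\exp(-\lambda m/2)\le1/(2|E|)$.

With probability at least $1/2$, this happens for no edge. Every edge then has at least $m$ vertices in every $U_i$, so every $T_i$ meets every edge. Give $T_i$ color $i$, and color the remaining vertices arbitrarily.
\end{proof}

To deduce Corollary~\ref{cor:disks}, take $(r,h)=(4,2)$ and $k=\lfloor M/(2\alpha)\rfloor$. If $M\ge C\log n\log\log n$ with $C$ large, then $k\ge2$ and $M/\log M\ge2\alpha\log n$. Hence $\alpha(k+\log k\log n)\le M$.

\section{Planar Sensor Cover}
\label{sec:sensor}

\subsection{Large Load}

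Let $D_{\min}$ and $D_{\max}$ be the shortest and longest durations, and put $g=1+\lfloor\log(D_{\max}/D_{\min})\rfloor$.

\begin{theorem}
\label{thm:sensor}
Suppose that the ranges of $n\ge4$ sensors are pseudo-disks and that $L\ge2CgD_{\max}\log n\log\log n$, with $C$ as in Corollary~\ref{cor:disks}. Then a schedule of duration $\Omega(L/g)$ can be computed in randomized polynomial time.
\end{theorem}

\begin{proof}
Round each duration down to the form $2^iD_{\min}$. This divides the sensors into at most $g$ classes. Assign each point to a class that contributes at least $L/(2g)$ to its rounded load. The class of duration $D$ covers its assigned points at least $L/(2gD)$ times. By Corollary~\ref{cor:disks}, it splits into $\Omega(L/(gD))$ covers of those points, and we run these one after another. All the classes run in parallel.
\end{proof}

\subsection{Small Load}

\begin{theorem}
\label{thm:hard}
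For every fixed $k\ge2$, the following is NP-hard. Given a finite point set and a family of pseudo-disks covering it, distinguish the case in which the family contains $k$ disjoint covers from the case in which it does not contain two. Hence, unless P${}={}$NP, sensor cover with pseudo-disks has no constant factor approximation, even with unit durations.
\end{theorem}

The reduction attaches copies of a satisfiability instance to one another along a tree. Similar attachments are used to construct non-colorable geometric hypergraphs; see \cite{survey}.

A \emph{system} $G=(V,\A,\B)$ is a finite set $V$ with two families of nonempty subsets. For sets of colors $P$ and $Q$, we say that $G$ \emph{provides} $(P,Q)$ if $V$ has a coloring in which every set of $\A$ contains all colors of $P$ and every set of $\B$ contains all colors of $Q$.

Fix a horizontal line $\ell$. A \emph{drawing} of $G$ consists of the following, all in general position.
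\begin{itemize}
\item Pseudo-disks $\Omega_v$, for $v\in V$. Each meets $\ell$ in one segment, and these segments are pairwise disjoint.
\item A marked point for each set $e$ of $\A$ or $\B$, lying in exactly the regions $\Omega_v$ with $v\in e$. The points for $\A$ are above $\ell$, and those for $\B$ are below.
\item An \emph{exit} for each marked point. This is an arc on its side of $\ell$ that joins it to $\ell$, crosses the boundary of each region containing it once, and meets no other region. The exits are pairwise disjoint.
\end{itemize}

\begin{claim}
\label{cl:base}
It is NP-hard to decide whether a system, given with a drawing, provides $(\{1\},\{2\})$.
\end{claim}

\begin{proof}
Planar monotone 3-SAT is NP-complete \cite{bk12}. In this problem the variables are disjoint segments of $\ell$. Each clause has at most three literals, either all positive or all negative. Positive clauses are points above $\ell$ and negative clauses are points below it. Each clause is joined to its variables by \emph{legs} on its side of $\ell$, and the legs do not cross.

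Replace a variable $x$ with $u$ legs by consecutive variables $z_0,\ldots,z_{2u}$. Add the clauses $z_{2i}\vee z_{2i+1}$ and $\bar z_{2i+1}\vee\bar z_{2i+2}$ for $0\le i<u$, drawn close to $\ell$. They force $z_{2i+2}\Rightarrow z_{2i}$. Hand the legs of $x$ to distinct even-indexed variables, negative legs first, keeping the left-to-right order on each side.

This preserves satisfiability. In one direction, set the even copies to $x$ and the odd copies to $\bar x$. In the other, set $x$ to true exactly when some copy with an original positive leg is true; all copies with original negative legs are then true as well. In the new formula, two variables share at most one clause, and no variable has more than two legs on one side of $\ell$.

Let $\A$ and $\B$ be the sets of variables of the positive and negative clauses. This system provides $(\{1\},\{2\})$ exactly when the formula is satisfiable. Let $\Omega_v$ be a thin neighborhood of the segment and legs of $v$, using different widths for different variables. Two regions meet only around a common clause. There the thinner leg ends inside the thicker one, so the boundaries cross twice. Mark the clause points. Every leg is leftmost or rightmost among the legs on its side at its variable. So an exit can leave a clause point radially and follow the outer side of one leg to $\ell$.
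\end{proof}

For systems $G$ and $G'$, define $G\triangleright G'$ as follows. For each $e\in\A(G)$, add a new disjoint copy $G'_e$ of $G'$, and replace $e$ by the sets $e\cup f$ with $f\in\A(G'_e)$. Keep all the sets of $\B(G)$ and of every $\B(G'_e)$.

\begin{claim}
\label{cl:compose}
The system $G\triangleright G'$ has the following properties.
\begin{enumerate}
\item[(a)] If $G$ provides $(P,Q)$ and $G'$ provides $(P',Q)$, then it provides $(P\cup P',Q)$.
\item[(b)] If it provides $(\{1\},\{2\})$, then $G$ or $G'$ does too.
\item[(c)] A drawing of it can be computed in polynomial time from drawings of $G$ and $G'$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), use the given coloring on $G$ and on each copy of $G'$. For (b), take a coloring that provides $(\{1\},\{2\})$. If its restriction to $G$ does not, then some $e\in\A(G)$ lacks color $1$. Every set of $\A(G'_e)$ must then contain color $1$, so the restriction to $G'_e$ provides $(\{1\},\{2\})$.

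For (c), take a thin topological rectangle around the exit of $e\in\A(G)$, extending slightly below $\ell$. The boundaries of the regions $\Omega_v$ with $v\in e$ cross it from side to side along disjoint arcs. Its top lies in all these regions, and no other region or exit meets it.

In a thin strip just above $\ell$, the drawing of $G'$ consists of disjoint vertical bands and vertical pieces of exits, up to homeomorphism. Place this drawing inside the rectangle, keeping its line on $\ell$, and stretch the strip across all the boundary arcs. Each new region crosses the boundary of each $\Omega_v$ with $v\in e$ exactly twice, and meets no other old region. The new points above $\ell$ lie in all these $\Omega_v$, and their exits leave each of them once. The new points below $\ell$ lie in no old region. Finally, discard the point and exit of $e$. Doing this for every $e$ gives a drawing, described by a planar map of polynomial size.
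\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Write $G^{(1)}=G$ and $G^{(i+1)}=G^{(i)}\triangleright G$, and let $[k]=\{1,\ldots,k\}$. Take $G_0$ from Claim~\ref{cl:base}. Let $G_1$ be $G_0^{(k)}$ with $\A$ and $\B$ interchanged and its drawing reflected in $\ell$. Let $G_2=G_1^{(k)}$. Its size is $|G_0|^{O(k^2)}$. Our instance consists of the regions and marked points in its drawing.

Suppose that $G_0$ provides $(\{1\},\{2\})$. It then provides $(\{i\},\{j\})$ for all $i,j\in[k]$, including $i=j$. By Claim~\ref{cl:compose}(a), $G_1$ provides $(\{j\},[k])$ for every $j$, and so $G_2$ provides $([k],[k])$. The color classes are $k$ disjoint covers.

Conversely, if there are two disjoint covers, then $G_2$ provides $(\{1\},\{2\})$. By Claim~\ref{cl:compose}(b), and by symmetry between the two colors, so do $G_1$ and $G_0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:overlap}}

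We use the constants
\[
K=4rh,\qquad \theta=12r,\qquad \Lambda=\frac{\exp(\theta)-1}{\theta},\qquad
\gamma=\frac1{8r^2\Lambda^2},\qquad \delta=\frac{\ln(1+\gamma)}{2K}.
\]
A \emph{pair} is $\pi=(e,A)$, where $e\in E$, $A\subseteq e$ and $|A|=a$.

\begin{claim}
\label{cl:overlap}
Let $\mu$ be any probability distribution on pairs. Draw $(e,A)$ from $\mu$, draw $v$ uniformly from $A$, and draw $(e',A')$ from $\mu$ conditioned on $v\in A'$. Then $\Pr[\,|e\cap e'|\ge\delta a\,]\ge\eta$.
\end{claim}

We first deduce the lemma. Consider the payoff
\[
\E_{(e,A)\sim\mu}\ \frac1a\sum_{v\in A}\nu_v\{f:|e\cap f|\ge\delta a\},
\]
which is bilinear in $\mu$ and $(\nu_v)_{v\in V}$. For any $\mu$, let $\nu_v$ be the law of $e'$ given $v$, chosen arbitrarily if $v$ is never drawn. By the claim, the payoff is then at least $\eta$. By the minimax theorem, one choice of $(\nu_v)$ has payoff at least $\eta$ against every single pair. If an edge $e$ had $a$ vertices violating the inequality in the lemma, they would form a set $A$ for which the payoff of $(e,A)$ is less than $\eta$.

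Such distributions are found by a linear program in the variables $\nu_v(f)$. For each edge, the most violated constraint is found by sorting its vertices, so the program can be solved in polynomial time.

\begin{proof}[Proof of Claim~\ref{cl:overlap}]
Let $c(v)=\mu\{(e,A):v\in A\}$, so that $\sum_vc(v)=a$. In the experiment, $v$ is drawn with probability $c(v)/a$. Given $v$, the two pairs are independent and identically distributed. Put $p=K/a\le1/2$, and for $c(v)>0$ define
\[
\omega(v)=\E\bigl[\exp(2p|e\cap e'|)\ \big|\ v\bigr]-1.
\]
The plan is to color a random sample, and to show that this is possible only if $\omega$ is large on average.

Partition $V^+=\{v:c(v)>0\}$ into the classes $V_i=\{v:2^{-i}<c(v)\le2^{1-i}\}$, for $1\le i\le I$. We write $V_{\le i}$, $V_{>i}$ and so on for unions of classes. For a function on vertices, its value on a set means its sum over that set.

Let $S$ be a $p$-sample of $V^+$. For each outcome, fix an $r$-coloring of $S$ as in the definition of $(r,h)$-colorability, and let $B$ be a color class maximizing $c(B)$. Then
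\begin{equation}
\label{eq:B}
\E\,c(B)\ge pa/r=K/r,
\end{equation}
and every edge disjoint from $S\setminus B$ has fewer than $h$ vertices in $B$.

Let $y$ assign nonnegative weights to the pairs, with total weight $|y|$. Define
\[
w_y(v)=\sum_{(e,A):\,v\in A}y_{(e,A)},\qquad \sigma_y(v)=\max\{0,\ c(v)-w_y(v)\}.
\]
Say that $y$ \emph{avoids} $Z$ if $e\cap Z=\emptyset$ for every pair $(e,A)$ of positive weight. Following the scheme of \cite{pal26}, define for $0\le i\le I$
\[
F_i=\min\Bigl\{h|y|+\sigma_y(B\cap V_{\le i})+\Lambda p\,\sigma_y(V_{>i})\ :\ y\text{ avoids }S\setminus(B\cap V_{\le i})\Bigr\}.
\]
The minimum exists, since $y=0$ is feasible and the objective is continuous and at least $h|y|$.

\medskip
\noindent{\bf The last term.}
If $y$ avoids $S\setminus B$, then $w_y(B)\le h|y|$. Also $\sigma_y(B)\ge c(B)-w_y(B)$. Therefore
\begin{equation}
\label{eq:last}
F_I\ge c(B).
\end{equation}

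\noindent{\bf The first term.}
Give $\pi=(e,A)$ the weight $y_\pi=\mu(\pi)(1-p)^{-|e\cap V^+|}$ if $e\cap S=\emptyset$, and weight $0$ otherwise. This $y$ avoids $S$, and $\E\,y_\pi=\mu(\pi)$. So $\E|y|=1$ and $\E\,w_y(v)=c(v)$. For $\pi=(e,A)$ and $\pi'=(e',A')$,
\[
\E[y_\pi y_{\pi'}]=\mu(\pi)\mu(\pi')(1-p)^{-|e\cap e'\cap V^+|}\le\mu(\pi)\mu(\pi')\exp(2p|e\cap e'|).
\]
Thus the variance of $w_y(v)$ is at most $c(v)^2\omega(v)$, and $\E\,\sigma_y(v)\le c(v)\sqrt{\omega(v)}$. It follows that
\begin{equation}
\label{eq:first}
\E F_0\le h+\Lambda p\sum_{v\in V^+}c(v)\sqrt{\omega(v)}.
\end{equation}

\noindent{\bf One step.}
Fix $i\ge1$. For any $B'\subseteq S\cap V_{\le i}$, let $\hat y$ minimize
\begin{equation}
\label{eq:hybrid}
h|y|+\sigma_y(B'\cap V_{<i})+\Lambda p\,\sigma_y(V_{\ge i})
\end{equation}
over all $y$ that avoid $S\setminus B'$. Break ties so that $\hat y$ depends only on the two sets $S\setminus B'$ and $B'\cap V_{<i}$. Put
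\[
\Phi(S,B')=\sigma_{\hat y}(B'\cap V_i)-\Lambda p\,\sigma_{\hat y}(V_i).
\]
When $B'=B\cap V_{\le i}$, expression \eqref{eq:hybrid} is the objective of $F_{i-1}$, and we minimize it over a feasible set containing that of $F_{i-1}$. Its value at $\hat y$ is therefore at most $F_{i-1}$. Since $\hat y$ is feasible for $F_i$,
\[
F_i-F_{i-1}\le\Phi(S,B\cap V_{\le i}).
\]

Now let $B'$ instead be a uniformly random subset of $S\cap V_{\le i}$. Condition on $S\setminus B'$ and $B'\cap V_{<i}$, which fixes $\hat y$. The vertices of $V_i$ then belong to $B'$ independently, each with probability at most $(p/2)/(1-p/2)\le p$. For $v\in V_i$, the number $z_v=2^{i-1}\sigma_{\hat y}(v)$ lies in $[0,1]$, and convexity gives
\[
1+p\bigl(\exp(\theta z_v)-1\bigr)\le\exp(\theta\Lambda p\,z_v).
\]
Multiplying over $v\in V_i$ and removing the conditioning, we get $\E\exp\bigl(\theta2^{i-1}\Phi(S,B')\bigr)\le1$.

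Given $S$, the random set $B'$ equals $B\cap V_{\le i}$ with probability $2^{-|S\cap V_{\le i}|}$. Keeping only this outcome,
\[
\E\exp\Bigl(\theta2^{i-1}\Phi(S,B\cap V_{\le i})-|S\cap V_{\le i}|\ln2\Bigr)\le1.
\]
Jensen's inequality now yields
\begin{equation}
\label{eq:step}
\E[F_i-F_{i-1}]\le\frac{p\ln2}{\theta}\,2^{1-i}\,|V_{\le i}|.
\end{equation}

\noindent{\bf Summing the steps.}
We have $\sum_i2^{1-i}|V_{\le i}|\le\sum_j2^{2-j}|V_j|\le4a$. So \eqref{eq:step} gives $\E[F_I-F_0]\le3K/\theta$. Together with \eqref{eq:B}, \eqref{eq:last} and \eqref{eq:first}, this gives
\[
\frac Kr\le h+\frac{3K}{\theta}+\Lambda K\sum_{v\in V^+}\frac{c(v)}{a}\sqrt{\omega(v)}.
\]
The first two terms on the right each equal $K/(4r)$. Hence, for the random vertex $v$ of the experiment, $\E\sqrt{\omega(v)}\ge1/(2r\Lambda)$. Squaring and using Jensen's inequality,
\[
\E\bigl[\exp(2p|e\cap e'|)-1\bigr]=\E\,\omega(v)\ge2\gamma.
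\]
The quantity in brackets is at most $\gamma$ when $|e\cap e'|<\delta a$. It is always at most $\exp(4Ks/a)$, because $|e|\le2s$. Therefore $\Pr[\,|e\cap e'|\ge\delta a\,]\ge\gamma\exp(-4Ks/a)=\eta$.
\end{proof}

\end{document}
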